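\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\A{\mathbb{A}}
\renewcommand\P{\mathbb{P}}
\newcommand\m{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\dF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bD}{\mathbf{D}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Fol}{Fol}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
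\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The Poincar\'e problem and the first Betti number of the leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Poincar\'e problem, in every dimension and codimension, for algebraically integrable foliations whose general leaf has first Betti number zero. Nothing is assumed about the singularities, and no other topological type of leaf admits such a bound in all families. If the general leaf only has irregularity zero, we bound its degree using one additional local invariant. The proofs rest on a stability theorem of Reeb type for non-compact algebraic leaves.
\end{abstract}

\maketitle

\section*{Introduction}

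A foliation on $\P^n$ with algebraic leaves has two degrees: that of its differential equations and that of their general solution. The Poincar\'e problem \cite{Poi} asks for a bound on the second in terms of the first, possibly with the help of local invariants of the singularities. Two examples in the plane show that some hypothesis is needed. The foliations with first integral $x^p/y^q$ have degree one and leaves of arbitrarily large degree. Lins Neto \cite{LN} found families in which even the analytic types of the singularities are fixed, and which contain pencils of elliptic curves of arbitrarily large degree. In the first example the leaves carry a logarithmic $1$-form, and in the second a holomorphic one. We prove that, in any dimension and codimension, the degree can only become unbounded in the presence of such forms.

Most positive results restrict the singularities. In the plane, Cerveau and Lins Neto bounded the degree of nodal invariant curves \cite{CLN}, and Carnicer that of invariant curves avoiding the dicritical points \cite{Car}. In higher dimension, Soares treated smooth invariant hypersurfaces \cite{Soa}, Brunella and Mendes those with normal crossings \cite{BM}, and Esteves and Kleiman gave bounds which involve the singularities of the invariant variety \cite{EK}. For plane foliations with a first integral, Pereira and Svaldi obtained a bound depending on the genus, for non-isotrivial pencils of genus at least two \cite{PS}. Galindo and Monserrat solved the problem for plane foliations with a single dicritical divisor \cite{GM}, which covers the case $n=2$ of our first result. Throughout, leaves are taken in the complement of the singular locus, and the degree of a leaf is that of its closure.

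\begin{theorem}\label{betti}
For all $n$ and $d$ there is a number $b(n,d)$ with the following property. Let $\F$ be an algebraically integrable foliation on $\P^n$, of degree $d$ and of any codimension. If its general leaf $L$ satisfies $H^1(L,\C)=0$, then $\deg L\leqslant b(n,d)$.
\end{theorem}

The proof is in Section~\ref{ssec:proof1}. It applies to any algebraic family of foliations on quasi-projective manifolds, and in that generality the hypothesis is necessary as well as sufficient. Indeed, \textit{every} quasi-projective manifold $L$ with $H^1(L,\C)\neq0$ occurs with unbounded degree as the general leaf of members of a single family (Proposition~\ref{sharp}).

The group $H^1(L,\C)$ has two parts. One is the first cohomology of a smooth compactification of $L$, and the other is made of residues along the boundary. If only the first part vanishes, local information suffices. Let $a(\F)$ be the largest discrepancy of a dicritical divisor of $\F$ (Definition~\ref{dicritical}). For instance, a singular point with first integral $x^p/y^q$, with $p,q>0$ coprime, contributes $p+q-1$. The next statement is proved in Section~\ref{ssec:proof2}.

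\begin{theorem}\label{regular}
For all $n$, $d$ and $a$ there is a number $b(n,d,a)$ with the following property. Let $\F$ be an algebraically integrable foliation of degree $d$ on $\P^n$ with $a(\F)\leqslant a$. If a smooth compactification of its general leaf $L$ has no non-zero holomorphic $1$-forms, then $\deg L\leqslant b(n,d,a)$.
\end{theorem}

This includes all foliations whose leaves have rationally connected closure. The two plane examples show that $a$ cannot be omitted from the bound, and that the condition on $1$-forms cannot be dropped.

Both theorems come from a stability property. After the work of Reeb and Thurston \cite{Thu}, Langevin and Rosenberg showed that a fibration whose fibers are compact with first Betti number zero is stable as a foliation \cite{LR}. Holomorphic versions are due to Girbau, Haefliger and Sundararaman \cite{GHS} and, for pencils with generic singularities, to G\'omez-Mont and Lins Neto \cite{GMLN}. For non-compact leaves stability fails, even if they are affine lines (Example~\ref{exp}). We show in Section~\ref{ssec:proof3} that its failure is confined to a proper closed subset of the parameter space.

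\begin{theorem}\label{stability}
Let $\dF/S$ be a family of foliations (Definition~\ref{family}) over an irreducible variety $S$. There is a dense Zariski open set $S^\circ\subseteq S$ with the following property. Suppose that, for one point $s\in S^\circ$, the foliation $\dF_s$ is algebraically integrable and its general leaf $L$ satisfies $H^1(L,\C)=0$. Then all the foliations over some dense Zariski open subset of $S$ are algebraically integrable, and their general leaves have the same degree and the same topological type.
\end{theorem}

Let us outline the argument. The vanishing of $H^1(L,\C)$ allows us to extend the first integrals of $\dF_s$ to formal power series in a deformation parameter. If the coordinates of the deformed leaves acquire no poles along the boundary of $L$, a count of sections, as in the algebraicity criteria of \cite{Bos}, shows that these leaves are algebraic. The difficulty is to exclude the poles with an open set $S^\circ$ chosen before $L$ is known, and with no reduction of singularities of foliations at our disposal. For this we prove that, in a family of algebraic differential equations, all the Puiseux solutions that do not satisfy one fixed equation can be deformed without changing their order, provided logarithms are allowed (Theorem~\ref{puiseux}).

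The proof of that statement adapts Kaplansky's treatment of immediate extensions of valued fields \cite{Kap}, whose differential versions were developed in \cite{Sca,ADH}. The reduction to a quasi-linear equation is familiar from the Newton polygon method \cite{GS,Can}, and uniformity is obtained from an ultraproduct, as in \cite{DS}. As a consequence, our bounds are not effective.

\section{Preliminaries}

Here we fix the terminology on foliations and describe the generic leaf of an algebraically integrable one. Varieties are complex unless another field is indicated, and open sets are Zariski open.

\begin{definition}
A \textit{regular foliation} $\F$ of dimension $r\geqslant1$ on a smooth irreducible variety $X$ is an algebraic subbundle $T_\F\subseteq T_X$ of rank $r$ that is closed under the Lie bracket. Its \textit{field of first integrals} is the subfield $k\subseteq\C(X)$ annihilated by $T_\F$. We call $\F$ \textit{algebraically integrable} if $\trdeg(\C(X)/k)=r$.
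\end{definition}

The field $k$ is algebraically closed in $\C(X)$, and $\trdeg(\C(X)/k)\geqslant r$ always holds.

A foliation of codimension $q$ and degree $d$ on $\P^n$ is given by a locally decomposable integrable form $\omega\in H^0\big(\P^n,\Omega^q_{\P^n}(d+q+1)\big)$ whose zero set $\Sing(\F)$ has codimension at least two. We regard it as a regular foliation on $\P^n\setminus\Sing(\F)$. The classes $[\omega]$ form a quasi-projective variety $\Fol^q_{n,d}$, which is reducible in general.

\begin{definition}\label{family}
A \textit{family of foliations} $\dF/S$ over a variety $S$ consists of a locally closed subvariety $U\subseteq\P^N\times S$, smooth over $S$ with irreducible fibers, and of a subbundle $T_\dF\subseteq T_{U/S}$ closed under the Lie bracket. We write $\dF_s$ for the regular foliation on $U_s$. Degrees of leaves are computed in $\P^N$.
\end{definition}

For example, the pairs $(x,[\omega])$ with $\omega(x)\neq0$ carry a family of foliations over $\Fol^q_{n,d}$.

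\subsection{The generic leaf}

\begin{lemma}\label{fibration}
Let $\F$ be an algebraically integrable regular foliation on a quasi-projective variety $X\subseteq\P^N$. There are an open set $W\subseteq X$ and a smooth morphism $f:W\rightarrow Y$ onto a smooth variety with function field $k$ such that
\begin{enumerate}[label=(\alph*)]
\item the fibers of $f$ are leaves of $\F$, and the graph of $f$ is closed in $X\times Y$,
\item all the fibers of $f$ have the same degree and the same topological type.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth variety $Y$ with function field $k$, and let $G\subseteq X\times Y$ be the closure of the graph of $f:X\dashrightarrow Y$. As $k$ is algebraically closed in $\C(X)$, we can shrink $Y$ so that every fiber $G_y$ is irreducible of dimension $r$ and meets the open set where $f$ is defined and submersive. Then $G_y$ is a closed invariant subvariety of dimension $r$. Locally it is a finite union of plaques, so it is a leaf. Different points of $Y$ give different leaves, which are disjoint. Hence $G\rightarrow X$ is injective and birational, and it is an open immersion by Zariski's Main Theorem. The remaining assertions hold after shrinking $Y$, by generic smoothness, generic flatness and generic topological triviality \cite[Cor.~5.1]{Ver}.
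\end{proof}

A \textit{general leaf} is a general fiber of $f$. The \textit{generic leaf} $L_k$ is the generic fiber of $f$. It is a smooth closed subvariety of $X\otimes_\C k$ with function field $\C(X)$. By the comparison theorem and generic base change for algebraic de Rham cohomology \cite{Har}, a general leaf $L$ satisfies
\begin{equation}\label{deRham}
\dim_k\mathbb{H}^1\big(L_k,\Omega^\bullet_{L_k/k}\big)=\dim_\C H^1(L,\C).
\end{equation}
We denote by $\overline{L}_k$ the \textit{normalization} of the closure of $L_k$ in $\P^N_k$. Its prime divisors that do not meet $L_k$ will be called \textit{boundary divisors}. Each of them defines a divisorial valuation of $\C(X)$.

\begin{definition}\label{dicritical}
Let $\F$ be an algebraically integrable foliation on $\P^n$. Its \textit{dicritical divisors} are the divisorial valuations of $\C(\P^n)$ given by the boundary divisors of $\overline{L}_k$. We define $a(\F)$ as the maximum of their discrepancies over $\P^n$, and as zero if there are none.
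\end{definition}

Recall that the discrepancy of a prime divisor $E$ on a smooth birational model $X'\rightarrow X$ is $a(E,X)=\ord_E K_{X'/X}$. For a foliation by curves, the dicritical divisors are just the exceptional divisors that are not invariant.

\section{Deformations of Puiseux solutions}

This section contains the local ingredient of the paper. It concerns ordinary differential equations only.

Let $C$ be an algebraically closed field containing $\C$. Put $\m_C=t\,C[\ell][[t]]$ and $R_C=C\oplus\m_C$. This is a local domain with residue field $C$. Consider the rings of Puiseux series
\[
\cP_C=\bigcup_{e\geqslant1}C((z^{1/e}))\quad\subseteq\quad\cD_C=\bigcup_{e\geqslant1}R_C((z^{1/e})).
\]
The variable $t$ is the deformation parameter and $\ell$ stands for $\log z$. Accordingly, we use the derivation $\delta=z\partial_z+\partial_\ell$. Let $\nu$ be the order in $z$, with $\nu(0)=\infty$, and note that $\nu(\delta x)\geqslant\nu(x)$. Setting $t=0$ gives a homomorphism $x\mapsto\overline{x}$ from $\cD_C$ to $\cP_C$ that commutes with $\delta$. Looking at the leading coefficient we see that
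\begin{equation}\label{unit}
\nu(x)=\nu(\overline{x})<\infty\quad\Longrightarrow\quad x\text{ is invertible in }\cD_C.
\end{equation}

\begin{theorem}\label{puiseux}
Let $A_0\subseteq A$ be finitely generated integral $\C$-algebras, $\delta$ a derivation of $A$ that vanishes on $A_0$, and $u,x_1,\dots,x_N\in A$. There is a non-zero $h\in A$ with the following property. For any $C$, let
\[
\psi:A\rightarrow\cP_C,\qquad\beta:A_0\rightarrow C[[t]]
\]
be homomorphisms of $\C$-algebras such that $\psi$ commutes with $\delta$, $\psi(u)=z$, $\psi(h)\neq0$, and $\beta$ reduces to $\psi|_{A_0}$ at $t=0$. Then $\beta$ extends to a homomorphism $\widetilde\psi:A\rightarrow\cD_C$ that commutes with $\delta$, reduces to $\psi$, and satisfies
\[
\widetilde\psi(u)=z,\qquad\nu\big(\widetilde\psi(x_j)\big)=\nu\big(\psi(x_j)\big)\quad(1\leqslant j\leqslant N).
\]
\end{theorem}

What matters is that $h$ does not depend on the exponents of the solution $\psi$, nor on their denominators.

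\subsection{Quasi-linear equations}
A \textit{differential polynomial} is a polynomial $P$ in variables $Y_0,Y_1,\dots$, evaluated by the rule $P(x)=P(x,\delta x,\delta^2x,\dots)$. Its \textit{differential order} is the largest $\rho$ such that $Y_\rho$ occurs in $P$, and $-1$ if there is none. We write $\partial_j=\partial/\partial Y_j$, and $P_\alpha=\partial^\alpha P/\alpha!$ for a multi-index $\alpha$. Taylor's formula reads
\begin{equation}\label{taylor}
P_\alpha(x+y)=\sum_{\alpha'\geqslant\alpha}\binom{\alpha'}{\alpha}P_{\alpha'}(x)\,y^{\alpha'-\alpha},
\qquad y^{\alpha}:=\prod_j(\delta^jy)^{\alpha_j},
\end{equation}
and we have $\nu(y^\alpha)\geqslant|\alpha|\,\nu(y)$. Let $B(x,\gamma)$ be the ball of all $x'\in\cD_C$ with $\nu(x'-x)\geqslant\gamma$.

\begin{definition}\label{ql}
A differential polynomial $Q$ over $\cD_C$ is \textit{quasi-linear} on $B(x,\gamma_0)$ if
\begin{enumerate}[label=(\alph*)]
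\item $\nu(\partial_jQ(x))\geqslant0$ for all $j$, and the coefficients $q_j\in R_C$ of $z^0$ in $\partial_jQ(x)$ do not all belong to $\m_C$,
\item $\nu(Q_\alpha(x))>(1-|\alpha|)\gamma_0$ whenever $|\alpha|\geqslant2$.
\end{enumerate}
Its \textit{indicial polynomial} is the non-zero polynomial $\chi(X)=\sum_j\overline{q}_jX^j\in C[X]$.
\end{definition}

By \eqref{taylor}, these conditions and the elements $q_j$ are unchanged if $x$ is replaced by another point of the ball.

\begin{lemma}\label{newton}
Let $Q$ have differential order $\rho$ and be quasi-linear on $B=B(x,\gamma_0)$.
\begin{enumerate}[label=(\alph*)]
\item If $x',x''\in B$ and $\gamma=\nu(x''-x')<\infty$, then $\nu\big(Q(x'')-Q(x')\big)\geqslant\gamma$. Equality holds if $\chi(\gamma)\neq0$.
\item Suppose that $Q$ and $x$ are defined over $\cP_C$, and that $\mu=\nu(Q(x))$ satisfies $\gamma_0\leqslant\mu<\infty$. Then there is $x'\in\cP_C$ with $\nu(x'-x)\geqslant\mu$ such that $Q(x')$ is a sum of at most $\rho$ monomials $cz^\gamma$.
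\item If $\nu(Q(x))\geqslant\gamma_0$ and $\overline{Q(x)}=0$, there is $x'\in B$ with $\overline{x'}=\overline{x}$ and $Q(x')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x''-x'=cz^\gamma+\cdots$, where the dots denote terms of higher order, then \eqref{taylor} gives
\[
Q(x'')-Q(x')=\Lambda_\gamma(c)\,z^\gamma+\cdots,\qquad\Lambda_\gamma=\sum_jq_j\,(\gamma+\partial_\ell)^j.
\]
The operator $\Lambda_\gamma$ is a $C[[t]]$-linear endomorphism of $C[\ell][[t]]$. Modulo $t$ it is the non-zero operator with constant coefficients $\chi(\gamma+\partial_\ell)$, which is surjective on $C[\ell]$, and injective if $\chi(\gamma)\neq0$. Therefore $\Lambda_\gamma(\m_C)=\m_C$, and $\Lambda_\gamma$ is injective if $\chi(\gamma)\neq0$. This proves (a).

Choose $e$ such that $x$ and the coefficients of $Q$ are series in $z^{1/e}$. We go through the exponents $\gamma\geqslant\nu(Q(x))$ in $\frac1e\Z$ in increasing order, and add a term $cz^\gamma$ to $x$ at each step. This changes the coefficient of $z^\gamma$ in $Q(x)$ by $\Lambda_\gamma(c)$ and leaves the previous ones untouched. In case (b) we can cancel this coefficient with $c\in C$, unless $\gamma$ is one of the at most $\rho$ roots of $\chi$. In case (c) the coefficient lies in $\m_C$, and we can always cancel it with $c\in\m_C$. The limit is the required $x'$.
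\end{proof}

\subsection{Liftings of differential subfields}
Let $(C_i)_{i\in I}$ be a collection of fields as above, and fix an ultrafilter on $I$. We denote by
\[
\bC,\quad\bC_t,\quad\bP,\quad\bD,\quad\Gamma
\]
the ultraproducts of the $C_i$, the $C_i[[t]]$, the $\cP_{C_i}$, the $\cD_{C_i}$, and of copies of $\Q$. Thus $\bC\subseteq\bP$ are fields, $\bC_t\subseteq\bD$ is a henselian local ring with residue field $\bC$, and $\Gamma$ is an ordered group that is also a subfield of $\bC$. The operations $\delta$ and $x\mapsto\overline{x}$, the valuation $\nu$ with values in $\Gamma$, and the monomials $z^\gamma$ for $\gamma\in\Gamma$ are defined factor by factor. A differential polynomial has finitely many coefficients, so Lemma~\ref{newton} remains valid over $\bP$ and $\bD$: it suffices to apply it in almost every factor.

\begin{definition}
A \textit{lifting} is a pair $(T,\varphi)$, where $T\subseteq\bP$ is a $\delta$-stable subfield containing $\bC$ and all the $z^\gamma$, and $\varphi:T\rightarrow\bD$ is a ring homomorphism commuting with $\delta$ such that
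\[
\overline{\varphi(x)}=x,\qquad\nu(\varphi(x))=\nu(x)\qquad\text{for all }x\in T.
\]
\end{definition}

\begin{lemma}\label{monomials}
Every ring homomorphism $\varphi:\bC\rightarrow\bC_t$ that is a section of the residue map extends to a lifting.
\end{lemma}

\begin{proof}
The monomials $z^\gamma$ are linearly independent over $\bC$. Since $\varphi(\gamma)-\gamma$ is divisible by $t$, we can define, factor by factor,
\[
\varphi(z^\gamma)=z^\gamma\exp\big((\varphi(\gamma)-\gamma)\,\ell\big).
\]
This gives a ring homomorphism on $\bC[z^\gamma:\gamma\in\Gamma]$ that reduces to the identity and preserves $\nu$. It commutes with $\delta$ because $\delta\varphi(z^\gamma)=\varphi(\gamma)\varphi(z^\gamma)$. By \eqref{unit} it extends to the field of fractions.
\end{proof}

Observe that this lifting satisfies $\varphi(z)=z$.

\begin{proposition}\label{extension}
Let $(T,\varphi)$ be a lifting. If some $y\in\bP\setminus T$ is a zero of a non-zero differential polynomial over $T$, then $(T,\varphi)$ extends to a lifting defined on a strictly larger field.
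\end{proposition}

\begin{proof}
Consider the set $\Sigma=\{\nu(y-x):x\in T\}\subseteq\Gamma$. The field $T$ contains every monomial $cz^\gamma$ with $c\in\bC$. Adding such a monomial to $x$, we see that $\Sigma$ has no maximum and that it contains every element smaller than one of its elements.

Call a differential polynomial $P$ over $T$ \textit{stable} if, for some $\gamma\in\Sigma$,
\begin{equation}\label{stable}
\nu(P_\alpha(y))+|\alpha|\gamma>\nu(P(y))\qquad\text{for all }\alpha\neq0.
\end{equation}
This forces $P(y)\neq0$, and it continues to hold when $\gamma$ is increased. By \eqref{taylor} it also holds with $y$ replaced by any $x\in B(y,\gamma)$, and then $\nu(P(x))=\nu(P(y))$. The non-zero elements of $T$ are stable, and by hypothesis some non-zero differential polynomial is not.

Define the \textit{complexity} of $P$ as the triple formed by its differential order $\rho$, its degree in $Y_\rho$ and its total degree, ordered lexicographically. Let $Q$ be a non-zero unstable differential polynomial of least complexity, and let $\rho\geqslant0$ be its differential order.

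\smallskip
\textit{Step 1: $Q$ is quasi-linear.} The non-zero derivatives $\partial_jQ$ have smaller complexity, so they satisfy \eqref{stable} for a common $\gamma_0\in\Sigma$. Divide $Q$ by a monomial so that $\min_j\nu(\partial_jQ(y))=0$. If $|\alpha|\geqslant2$ and $Q_\alpha\neq0$, then $Q_\alpha$ is a rational multiple of $(\partial_jQ)_{\alpha'}$ for some $j$ and some $\alpha'$ with $|\alpha'|=|\alpha|-1$. Hence
\[
\nu(Q_\alpha(y))+(|\alpha|-1)\gamma_0>\nu(\partial_jQ(y))\geqslant0,
\]
and $Q$ is quasi-linear on $B(y,\gamma_0)$. As $\Sigma$ has no maximum, we can increase $\gamma_0$ so that
\begin{equation}\label{noroots}
\chi(\gamma)\neq0\qquad\text{for all }\gamma\in\Sigma\text{ with }\gamma\geqslant\gamma_0.
\end{equation}

\smallskip
\textit{Step 2: we may assume that $Q(y)=0$.} For $\gamma\geqslant\gamma_0$ and $\alpha\neq0$ we have $\nu(Q_\alpha(y))+|\alpha|\gamma\geqslant\gamma$. Since $Q$ is unstable, $\mu=\nu(Q(y))$ must be larger than every element of $\Sigma$. If $Q(y)\neq0$, Lemma~\ref{newton}(b) provides $y'\in\bP$ with $\nu(y'-y)\geqslant\mu$ and $Q(y')\in T$. We have $\nu(y'-x)=\nu(y-x)$ for all $x\in T$. Thus $y'\notin T$, and $y'$ determines the same set $\Sigma$, the same balls and the same stable polynomials as $y$. We replace $y$ by $y'$ and $Q$ by $Q-Q(y')$. This changes neither the complexity of $Q$ nor its derivatives. Now Lemma~\ref{newton}(a) gives
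\begin{equation}\label{small}
\nu(Q(x))\geqslant\nu(y-x)\qquad\text{for all }x\in T\cap B(y,\gamma_0).
\end{equation}

\smallskip
\textit{Step 3: deformation of $y$.} Let $P^\varphi$ be the result of applying $\varphi$ to the coefficients of $P$. Choose $x_0\in T\cap B(y,\gamma_0)$. The polynomial $Q^\varphi$ is quasi-linear on $B=B(\varphi(x_0),\gamma_0)$, with the same indicial polynomial $\chi$. The point $x_1=\varphi(x_0)+(y-x_0)$ belongs to $B$ and reduces to $y$, so $Q^\varphi(x_1)$ reduces to zero. Moreover $\nu(Q^\varphi(x_1))\geqslant\gamma_0$, by \eqref{small} and Lemma~\ref{newton}(a). Lemma~\ref{newton}(c) then provides a zero $\widetilde y\in B$ of $Q^\varphi$ that reduces to $y$. We claim that
\begin{equation}\label{close}
\nu(\widetilde y-\varphi(x))\geqslant\nu(y-x)\qquad\text{for all }x\in T\cap B(y,\gamma_0).
\end{equation}
For such an $x$ we have $\varphi(x)\in B$. If $\gamma=\nu(\widetilde y-\varphi(x))$ were smaller than $\nu(y-x)$, we would have $\gamma\in\Sigma$ and $\gamma\geqslant\gamma_0$. By \eqref{noroots} and Lemma~\ref{newton}(a),
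\[
\gamma=\nu\big(Q^\varphi(\widetilde y)-Q^\varphi(\varphi(x))\big)=\nu\big(\varphi(Q(x))\big)=\nu(Q(x)),
\]
contradicting \eqref{small}.

\smallskip
\textit{Step 4: extension of $\varphi$.} Let $P$ be stable. Choose $\gamma\geqslant\gamma_0$ as in \eqref{stable}, and $x\in T$ with $\nu(y-x)=\gamma$. Expanding $P^\varphi$ around $\varphi(x)$ and using \eqref{close}, we get
\begin{equation}\label{order}
\nu(P^\varphi(\widetilde y))=\nu(P(x))=\nu(P(y)).
\end{equation}
As $P^\varphi(\widetilde y)$ reduces to $P(y)$, it is invertible by \eqref{unit}.

All the non-zero polynomials of smaller complexity than $Q$ are stable, so none of them vanishes at $y$. Therefore $y,\dots,\delta^{\rho-1}y$ are algebraically independent over $T$, and $Q$ gives the minimal polynomial of $\delta^\rho y$ over $T_1=T(y,\dots,\delta^{\rho-1}y)$, up to a factor in $T_1$. It follows that $\varphi$ extends to a homomorphism on $T_2=T_1(\delta^\rho y)$ with $\varphi(\delta^jy)=\delta^j\widetilde y$ for $0\leqslant j\leqslant\rho$. Every non-zero element of $T_2$ has the form $P(y)/P'(y)$ with $P$ and $P'$ stable. Hence the extension reduces to the identity and, by \eqref{order}, preserves $\nu$.

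Finally, $T_2/T_1$ is algebraic and $\delta(T_1)\subseteq T_2$, so $T_2$ is $\delta$-stable. The derivations $\delta\circ\varphi$ and $\varphi\circ\delta$ from $T_2$ to $\bD$ agree on $T_1$, and therefore on $T_2$.
\end{proof}

\subsection{Proof of Theorem \ref{puiseux}}
Suppose that for every $h$ in $I=A\setminus\{0\}$ there is a counterexample $(C_h,\psi_h,\beta_h)$. Since $A$ is a domain, there is an ultrafilter on $I$ that contains, for each $g\in I$, the set of non-zero multiples of $g$. We obtain homomorphisms $\psi:A\rightarrow\bP$ and $\beta:A_0\rightarrow\bC_t$. The first is injective, because $\psi_h(g)\neq0$ whenever $g$ divides $h$.

The map $\beta\circ\psi^{-1}$ extends to a section of $\bC_t\rightarrow\bC$ over the field of fractions of $\psi(A_0)$. As $\bC_t$ is henselian of residue characteristic zero, it extends further to a section over $\bC$. By Lemma~\ref{monomials} and Zorn's Lemma, this section extends to a maximal lifting $(T,\varphi)$ with $\varphi(z)=z$. The algebra $A$ has finite transcendence degree, so each element of $\psi(A)$ is a zero of a non-zero differential polynomial over $\C$. Proposition~\ref{extension} shows that $\psi(A)\subseteq T$.

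The homomorphism $\varphi\circ\psi:A\rightarrow\bD$ has all the properties required of $\widetilde\psi$. These properties, including that of being a homomorphism, amount to finitely many equalities involving the images of a finite set of generators of $A$. They hold in almost every factor, which is a contradiction.\qed

\section{Stability of non-compact algebraic leaves}

Our aim now is Theorem~\ref{stability}. We may assume that $S$ is smooth and affine, so that the total space $U\subseteq\P^N\times S$ is smooth and irreducible. Let $r$ be the rank of $T_\dF$.

\subsection{The open set of parameters}
Let $\partial U$ be the complement of $U$ in its closure. For each standard affine chart $\A^N\subseteq\P^N$, fix finitely many generators of the ideal of $\partial U$ in $\A^N\times S$.

\begin{definition}
A \textit{frame} consists of a standard chart with coordinates $x_1,\dots,x_N$, a subset $w=(w_2,\dots,w_r)$ of these coordinates, and one of the chosen generators $u$, such that $du\wedge dw_2\wedge\dots\wedge dw_r$ does not vanish identically on $T_\dF$.
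\end{definition}

There are finitely many frames. For each of them choose a non-empty affine open set $\Spec A\subseteq U\cap(\A^N\times S)$ over which $du,dw_2,\dots,dw_r$ form a basis of $T_\dF^\vee$. Let $\delta$ be the section of $T_\dF$ determined by
\[
\delta(u)=u,\qquad\delta(w_j)=0.
\]
Theorem~\ref{puiseux}, applied with the polynomial ring $A_0=\C[S][w]$, gives a non-zero $h\in A$. The image in $S$ of $\{h\neq0\}\subseteq\Spec A$ is open and dense. We define $S^\circ$ as the intersection of these images over all frames.

For the rest of the section, $s\in S^\circ$ is a point as in Theorem~\ref{stability}. We put $K_0=\C(U_s)$, and we let $k\subseteq K_0$ be the field of first integrals of $\dF_s$.

\subsection{Formal first integrals}
Choose an \textit{injective} homomorphism $\sigma:\C[S]\rightarrow\C[[t]]$ centered at $s$. For instance, send \'etale coordinates at $s$ to algebraically independent series without constant term.

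Being the generic fiber of a morphism defined on an open subset of $U_s$, the generic leaf $L_k$ is a topological subspace of the scheme $U_s$, with the same local rings. Let $\OO_m$ be the restriction to $L_k$ of the structure sheaf of $U\times_S\Spec\C[t]/(t^{m+1})$.

\begin{lemma}\label{integrals}
The inclusion $k\subseteq H^0(L_k,\OO_0)$ lifts to a homomorphism of $\C$-algebras $\iota:k\rightarrow\varprojlim H^0(L_k,\OO_m)$ whose image is annihilated by $T_\dF$.
\end{lemma}

\begin{proof}
The de Rham complex along the leaves, $\bigwedge^\bullet T_\dF^\vee$, has an $\OO_S$-linear differential and terms that are flat over $S$. It induces complexes $\Omega^\bullet_m$ on $L_k$ with $\Omega^0_m=\OO_m$, and exact sequences
\[
0\rightarrow\Omega^\bullet_{L_k/k}\xrightarrow{\;t^{m+1}\;}\Omega^\bullet_{m+1}\rightarrow\Omega^\bullet_m\rightarrow0.
\]
By \eqref{deRham}, the first complex has $\mathbb{H}^1=0$. Hence the map of rings of first integrals $\mathbb{H}^0(\Omega^\bullet_{m+1})\rightarrow\mathbb{H}^0(\Omega^\bullet_m)$ is surjective, and its kernel has square zero. Since $k$ is formally smooth over $\C$, we can construct $\iota$ one order at a time.
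\end{proof}

For $M\geqslant0$ consider
\[
V_M=\varprojlim H^0\big(L_k,\OO_m(M)\big),
\]
where the twist is by $\OO_{\P^N}(M)$. This is a $k[[t]]$-module through $\iota$, and it is $t$-adically separated. By flatness it is torsion-free, and $V_M/tV_M$ embeds in $H^0(L_k,\OO_{L_k}(M))$. Every non-zero element of $V_M$ can thus be written as $t^mv$, where $v$ has non-zero image in $H^0(L_k,\OO_{L_k}(M))$. We call this image its \textit{leading coefficient}.

We will also use the ring $\widehat\OO=\varprojlim\OO_{m,\xi}$, where $\xi$ is the generic point of $L_k$. It is a complete discrete valuation ring with uniformizer $t$ and residue field $K_0$. For any affine open set $\Spec A\subseteq U$ that meets $U_s$, it is the completed local ring of $A\otimes_{\C[S]}\C[[t]]$ at the prime ideal $(t)$.

\subsection{Poles along the boundary}

\begin{proposition}\label{nopoles}
Let $P$ be a homogeneous polynomial of degree $M$ on $\P^N$ with coefficients in $k[[t]]$. If its image in $V_M$ is not zero, then its leading coefficient extends to a section of $\OO(M)$ on $\overline{L}_k$.
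\end{proposition}

\begin{proof}
Since $\overline{L}_k$ is normal, it is enough to show that the leading coefficient is regular at the generic point of each boundary divisor $E$. Let $\OO_E\subseteq K_0$ be the local ring at this point.

Choose a standard chart whose coordinates $x_1,\dots,x_N$ belong to $\OO_E$. The map $\overline{L}_k\rightarrow\P^N_k$ is finite, so $r-1$ of these coordinates, say $w$, restrict to a transcendence basis of $k(E)$ over $k$. As $L_k$ is closed in $U_s\otimes k$, the divisor $E$ is mapped into $\partial U$. Therefore one of the chosen generators $u$ vanishes on $E$ without vanishing identically on $L_k$. Then $(u,w)$ is a transcendence basis of $K_0$ over $k$, and we have found a frame. Let $A$, $\delta$ and $h$ be the data attached to it.

Let $C$ be an algebraic closure of $k(w)$. Completing along $E$, we obtain a $k(w)$-embedding
\[
\psi:K_0\rightarrow C((z^{1/e})),\qquad\psi(u)=z,
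\]
such that $\nu\circ\psi$ is a positive multiple of $\ord_E$. It commutes with $\delta$, because it does so on $k(u,w)$. The composite $A\rightarrow K_0\rightarrow\cP_C$ does not annihilate $h$, since $s\in S^\circ$. Apply Theorem~\ref{puiseux} with $\beta|_{\C[S]}=\sigma$ and $\beta(w_j)=w_j$. After enlarging $e$, the resulting homomorphism $\widetilde\psi$ takes values in
\[
\cN=\big(C[\ell]((z^{1/e}))\big)[[t]],
\qquad\text{and}\qquad
\widetilde\psi(x_j)\in\cN^+=\big(C[\ell][[z^{1/e}]]\big)[[t]].
\]
The ring $\cN$ is $t$-adically complete, and the elements of $A\otimes_{\C[S]}\C[[t]]$ outside $(t)$ are sent to units. Hence $\widetilde\psi$ extends to a $\C[[t]]$-homomorphism $\widehat\OO\rightarrow\cN$ that commutes with $\delta$ and reduces to $\psi$.

We now compare this local deformation with the global one. Let $c=(c_1,\dots,c_q)$ be a transcendence basis of $k$ over $\C$. The kernel of $\delta$ on $\cN$ is $C[[t]]$, so
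\[
\widetilde c_j:=\widetilde\psi(\iota(c_j))\in c_j+t\,C[[t]].
\]
The field $C$ is algebraic over $\C(c,w)$. By Hensel's Lemma there is a $\C[[t]]$-automorphism of $C[[t]]$, equal to the identity modulo $t$, that fixes each $w_j$ and sends $c_j$ to $\widetilde c_j$. Let $\theta$ be its inverse. Acting on the coefficient of each monomial in $\ell$ and $z$, it induces an automorphism of $\cN$ that preserves $\cN^+$.

The ring $\widehat\OO$ has a unique coefficient field containing $\iota(k)$, $u$ and $w$. We use it to identify $\widehat\OO$ with $K_0[[t]]$. The two homomorphisms $\theta\circ\widetilde\psi$ and $\psi$ from $K_0$ to $\cN$ agree modulo $t$, and they agree on $\C(c,u,w)$. They are equal, because $K_0$ is a finite separable extension of this field. Consequently, if $x_j=\sum_mx_{j,m}t^m$ with $x_{j,m}\in K_0$, then
\[
\sum_m\psi(x_{j,m})\,t^m=\theta\big(\widetilde\psi(x_j)\big)\in\cN^+.
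\]
This means that $x_j\in\OO_E[[t]]$ for every $j$. The coefficients of $P$ lie in $k[[t]]\subseteq\OO_E[[t]]$ as well. So the dehomogenization of $P$ belongs to $\OO_E[[t]]$, and its leading coefficient belongs to $\OO_E$.
\end{proof}

\subsection{Proof of Theorem \ref{stability}}\label{ssec:proof3}
Let $V'_M\subseteq V_M$ be the submodule of those $v$ such that $t^mv$ is the image of a homogeneous polynomial over $k[[t]]$ for some $m$. By Proposition~\ref{nopoles}, the space $V'_M/tV'_M$ embeds in $H^0(\overline{L}_k,\OO(M))$. The module $V'_M$ is $t$-adically separated and $k[[t]]$ is complete. By \cite[Thm.~8.4]{Mat}, it is generated by at most
\[
\dim_kH^0\big(\overline{L}_k,\OO(M)\big)=O(M^r)
\]
elements. Let $F$ be the field of fractions of $\widehat\OO$, and let $x_1,\dots,x_N$ be the coordinates of a standard chart that meets $U_s$. We have shown that the monomials of degree at most $M$ in the $x_j$ span a $k((t))$-subspace of $F$ of dimension $O(M^r)$. Hence
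\begin{equation}\label{trdeg}
\trdeg\big(k((t))(x_1,\dots,x_N)\,/\,k((t))\big)\leqslant r.
\end{equation}

Let $\Spec A\subseteq U$ be an affine open set that meets $U_s$. The morphism $U\rightarrow S$ is flat with geometrically integral fibers and $\sigma$ is injective, so $A\otimes_{\C[S]}\C[[t]]$ is a noetherian domain containing $A$. Thus $K=\C(U)$ is a subfield of $F$. The vector fields in $T_\dF$ act on $F$. Let $K'\subseteq K$ and $F'\subseteq F$ be the subfields that they annihilate. By Lemma~\ref{integrals} we have $\C(S)\subseteq k((t))\subseteq F'$.

The fields $K$ and $F'$ are linearly disjoint over $K'$. Indeed, take a shortest $K$-linear relation among $K'$-independent elements of $F'$, with one coefficient equal to $1$. Differentiating it shows that all its coefficients lie in $K'$, which is absurd. Since $K=\C(S)(x_1,\dots,x_N)$, the inequality \eqref{trdeg} gives
\[
\trdeg(K/K')=\trdeg(KF'/F')\leqslant r.
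\]
Therefore $T_\dF$ defines an algebraically integrable foliation on the total space $U$. Let $W\subseteq U$ be the open set given by Lemma~\ref{fibration}. Its image in $S$ is a dense open set with the required properties.\qed

\section{Degrees of general leaves}

We turn to the Poincar\'e problem. The following consequence of Theorem~\ref{stability} is the form in which stability will be used.

\begin{corollary}\label{bounded}
Let $\dF/S$ be a family of foliations over a variety $S$, not necessarily irreducible. Let $S_0\subseteq S$ be the set of parameters whose foliation is algebraically integrable with general leaf of first Betti number zero. Then $S_0$ is constructible. The general leaves of the foliations $\dF_s$ with $s\in S_0$ have bounded degree and fall into finitely many topological types.
\end{corollary}

\begin{proof}
By noetherian induction, it is enough to prove the assertions over a dense open subset of an irreducible $S$. If $S_0\cap S^\circ$ is empty, we take $S^\circ$. Otherwise we take the open set in the conclusion of Theorem~\ref{stability}. The degree and the topological type of the general leaf are constant on it, so it is either contained in $S_0$ or disjoint from $S_0$.
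\end{proof}

\subsection{Proof of Theorem \ref{betti}}\label{ssec:proof1}
Apply Corollary~\ref{bounded} to the family over $\Fol^q_{n,d}$, for each $1\leqslant q\leqslant n-1$.\qed

\medskip
As an application, the degree of the Jacobian minors of a polynomial map controls its fibers, however much cancellation occurs in computing them.

\begin{corollary}
Let $f=(f_1,\dots,f_q):\C^n\rightarrow\C^q$ be a dominant polynomial map whose general fiber is connected, of positive dimension and of first Betti number zero. The degree of this fiber is bounded in terms of $n$ and of the degree of the coefficients of $df_1\wedge\dots\wedge df_q$.
\end{corollary}

\begin{proof}
If these coefficients have degree at most $d$, the form has a pole of order at most $d+q+1$ at infinity. It therefore defines a foliation of degree at most $d$ on $\P^n$. A general fiber of $f$ is a dense open subset of a general leaf $L$, so its first cohomology contains $H^1(L,\C)$. Theorem~\ref{betti} applies.
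\end{proof}

\subsection{Proof of Theorem \ref{regular}}\label{ssec:proof2}
By noetherian induction, it suffices to find a bound over a dense open subset of each smooth irreducible locally closed subvariety $S\subseteq\Fol^q_{n,d}$. We construct projective birational morphisms of smooth varieties
\[
\X_a\rightarrow\dots\rightarrow\X_1\rightarrow\X_0=\P^n\times S.
\]
Given $\X_j$, let $U_j$ be the largest open set over which $T_\dF$ extends to a subbundle of $T_{\X_j}$. Its complement $Z_j$ has codimension at least two. By Hironaka's theorem we can choose $\X_{j+1}\rightarrow\X_j$ to be an isomorphism over $U_j$, and such that the preimage of $Z_j$ is a divisor. In particular $U_j\subseteq U_{j+1}$.

After shrinking $S$, each $\X_j\rightarrow S$ is smooth with irreducible fibers, $U_0$ meets all these fibers, and $Z_j$ has codimension at least two in each of them. We embed $\X_a$ in $\P^n\times\P^m\times S$ and use the Segre embedding. Then $U_a$ carries a family of foliations, whose members are birational to the given ones.

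Let $\F=\dF_s$ satisfy the hypotheses of the theorem, and let $E$ be a dicritical divisor of $\F$. Suppose that the center of $E$ on $\X_{j,s}$ lies in $Z_j$, with $j<a$. Its center on $\X_{j+1,s}$ then lies in an exceptional divisor, and hence
\[
a(E,\X_{j+1,s})\leqslant a(E,\X_{j,s})-1.
\]
If the center on $\X_{a,s}$ lay in $Z_a$, this inequality would hold for all $j<a$, and we would also have $a(E,\X_{a,s})\geqslant1$. This is impossible because $a(E,\P^n)\leqslant a$. Thus the center of every dicritical divisor meets $U_a$.

Let $L$ be a general leaf of $\F$, let $\overline{L}$ be the normalization of its closure in $\P^n$, and let $L'\supseteq L$ be the corresponding leaf in $U_{a,s}$. By the previous paragraph, the birational map $\overline{L}\dashrightarrow L'$ is defined on a smooth open set $L^\circ\supseteq L$ whose complement has codimension at least two. The map $H^1(L',\C)\rightarrow H^1(L^\circ,\C)$ is injective, since both groups embed in $H^1(L,\C)$.

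Take a resolution $\widetilde{L}\rightarrow\overline{L}$ that is an isomorphism over $L^\circ$, and let $D_1,\dots,D_l$ be the divisorial components of $\widetilde{L}\setminus L^\circ$. There is an exact sequence
\begin{equation}\label{residues}
0\rightarrow H^1(\widetilde{L},\Q)\rightarrow H^1(L^\circ,\Q)\rightarrow\bigoplus_i\Q\,D_i\rightarrow H^2(\widetilde{L},\Q).
\end{equation}
The first group vanishes by hypothesis and the Hodge decomposition. The divisors $D_i$ are exceptional over $\overline{L}$, so the last map is injective by the Negativity Lemma \cite[Lem.~3.39]{KM}. We conclude that $H^1(L',\C)=0$. Corollary~\ref{bounded}, applied to the family on $U_a$, bounds the degree of $L'$, which is at least that of $L$.\qed

\section{Leaves with non-zero first Betti number}

We close by showing that the hypotheses cannot be relaxed. Together with Corollary~\ref{bounded}, the next result determines the leaves for which the Poincar\'e problem has a positive answer in every family.

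\begin{proposition}\label{sharp}
Let $L$ be a smooth irreducible quasi-projective variety with $H^1(L,\C)\neq0$. There is a family of foliations $\dF/\A^1$ such that, for each positive integer $m$, all the leaves of $\dF_m$ are algebraic and isomorphic to $L$, and their degrees tend to infinity with $m$.
\end{proposition}

\begin{proof}
There is a non-constant morphism $f:L\rightarrow G$, where $G$ is an abelian variety or $\C^\ast$. If a smooth compactification of $L$ has a non-zero holomorphic $1$-form, we use its Albanese map. Otherwise the analogue of \eqref{residues} gives a non-zero divisor supported on the boundary and homologous to zero. A multiple of it is principal, and this provides a non-constant unit on $L$.

Let $\vartheta$ be the Maurer--Cartan form of $G$. For $\lambda\in\C$, the closed form $\vartheta-\lambda f^\ast\vartheta$ defines a regular foliation $\dF_\lambda$ on $L\times G$. In additive notation, the leaves of $\dF_m$ are the graphs of the maps $mf+g$, with $g\in G$. Embed $L\times G$ by a Segre embedding, and let $B$ be the smooth completion of a general curve section of $L$. The degree of such a graph is at least the degree of $(mf+g)^\ast\OO(1)$ on $B$. This is a fixed positive multiple of $m$ if $G=\C^\ast$, and of $m^2$ if $G$ is an abelian variety.
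\end{proof}

If $L$ is projective, these foliations live on a projective manifold and have no singular points. So no local invariant can make up for the presence of holomorphic $1$-forms on the leaves.

\begin{example}\label{exp}
Consider the family on $\C^2$ defined by $dy=s\,y\,dx$, with $s\in\A^1$. For $s=0$ the leaves are affine lines. For $s\neq0$ the general leaf $y=ce^{sx}$ is not algebraic. The formal first integral $ye^{-tx}$ exists, as in Lemma~\ref{integrals}, but the coefficient of $t^m$ has a pole of order $m$ at the boundary of the leaves. Hence one cannot take $S^\circ=S$ in Theorem~\ref{stability}.
\end{example}

\begin{remark}
The element $h$ of Theorem~\ref{puiseux} is obtained by contradiction, and we have no estimate for $b(n,d)$ or $b(n,d,a)$. Our results do not provide a procedure to decide whether an arbitrary foliation is algebraically integrable.
\end{remark}

\end{document}
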